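\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}_{\mu}}
\newcommand{\DTV}{\mathrm{D}_{\mathrm{TV}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{An elementary proof of near-linear time sampling\\ for matroid independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

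\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Guo, Zhang, and Zou that the independent sets of an $n$-element matroid can be sampled in $\widetilde{O}(n)$ time from an independence oracle.
The proof rests on the matroid axioms and the convexity of one function of two variables.
It uses no log-concave polynomials, local-to-global theorems, or log-Sobolev inequalities.
The argument also covers the random cluster model with $q\le 1$.
\end{abstract}

\section{Introduction}

Fix a matroid $\cM=([n],\cI)$ with $n\ge 2$, and external fields $\bl\in\mathbb{R}^n_{>0}$ with largest entry $\lambda_{\max}$ and smallest entry $\lambda_{\min}$.
The matroid is accessed through an independence oracle $\cO_I$, at cost $t_{\cO_I}$ per query.
The task is to sample, up to error $\eps$ in the total variation distance $\DTV$, from
\begin{align*}
  \mu(S)\propto\prod_{i\in S}\lambda_i, \qquad S\in\cI.
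\end{align*}

Chen, Guo, Zhang, and Zou \cite[Theorem 1]{CGZZ23} solved this task in expected time
\[
  O\big((1+\lambda_{\max})\,n\log(n/\eps)(\log n+t_{\cO_I})\big).
\]
They add $n$ auxiliary elements and implement a down-up walk on the larger ground set by rejection sampling.
Their analysis imports three results.
The homogenized generating polynomial of $\cI$ is strongly log-concave \cite{ALOV18,BH20}, polarization preserves this property \cite{BH20}, and the property implies optimal mixing of the down-up walk \cite{ALOVV21}.
The last result in turn builds on the modified log-Sobolev inequality of Cryan, Guo, and Mousa \cite{CGM21}.

Later work dispensed with the auxiliary elements.
Chen, Chen, Chen, Yin, and Zhang \cite{CCCYZ25} showed that Glauber dynamics for $\mu$ mixes in $O((1+\lambda_{\max})n\log\log\mu_{\min}^{-1})$ steps, where $\mu_{\min}:=\min_{S\in\cI}\mu(S)$.
Their proof combines a trickle-down theorem for field dynamics, entropic stability, and a comparison of the two dynamics.
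Chen and Wang \cite{CW26} obtained a stronger entropy inequality by Poisson stochastic localization.
Short proofs by the Bochner method are known for spectral gaps \cite{GJMPPS26,CL26}.
However, a spectral gap yields $\log\mu_{\min}^{-1}$ in place of $\log\log\mu_{\min}^{-1}$, which is too weak for near-linear time.
Indeed, G\"obel et al.\ \cite{GJMPPS26} point out that their method does not recover the near-optimal bound of \cite{CCCYZ25}.

Here we prove the theorem of \cite{CGZZ23} from first principles.
The only result about Markov chains that we quote is that a finite, irreducible, aperiodic chain converges to its stationary distribution.
Throughout, let
\[
  N:=n+\sum_{i=1}^n\lambda_i\ \le\ (1+\lambda_{\max})\,n.
\]

\begin{theorem}\label{thm:main}
  Given the oracle $\cO_I$, fields $\bl\in\mathbb{R}^n_{>0}$, and $\eps\in(0,1)$, one can generate a random $S\in\cI$ with $\DTV(S,\mu)\le\eps$ in worst-case time $O\big(N\log(n/\eps)(\log n+t_{\cO_I})\big)$.
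\end{theorem}

Section~\ref{sec:algo} contains the proof.
The statement is slightly stronger than the original: the average field replaces the largest one, and the time bound holds on every run.

\begin{remark}\label{rem:model}
  As in \cite{CGZZ23}, arithmetic operations and draws of uniform real numbers have unit cost.
  The algorithm keeps a single independent set $S$, changes it one element at a time, and only asks whether $S\cup\{j\}\in\cI$.
  So $t_{\cO_I}$ may be taken to be the amortized cost per operation of any data structure for these updates and queries.
\end{remark}

The algorithm is the walk that deletes, or tries to add, one element at a time.
To analyse it, we apply the same move to two neighbouring sets $R$ and $R\cup\{i\}$.
They merge or remain neighbours, unless the move adds an element parallel to $i$ in the contraction $\cM/R$.
Such moves obstruct the usual path coupling argument.
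We therefore track a different quantity: a convex divergence between the values of the current density at the two sets.
After averaging over the parallel class, the bad moves replace the first argument of this divergence by the mean of the second.
The mean is the best possible first argument, so the bad moves cost nothing.

Several ingredients come from earlier work.
Our potential is the right-hand side of Wu's entropy inequality \cite{Wu00}, which Johnson \cite{Joh17} extended to ultra-log-concave distributions on $\mathbb{N}$.
Chen and Wang \cite{CW26} use the same functional, and essentially the same walk, in a setting that includes matroids.
Applying joint convexity along the dynamics is the method of Chafa\"i \cite{Cha06} for the $M/M/\infty$ queue, and Conforti \cite{Con22} and Pedrotti \cite{Ped23} combine convexity with couplings.
Our inequality \eqref{eq:local} plays the role that a commutator identity plays for the variance in \cite{GJMPPS26}.
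Parallel classes are also how the matroid enters \cite{ALOV18,CCCYZ25}, and the optimality of the mean is a standard property of Bregman divergences \cite{BMDG05}.
To our knowledge, the new points are the one-step contraction obtained by averaging over a class (Lemma~\ref{lem:contract}) and the bound on the potential of a greedy start (Lemma~\ref{lem:start}).
Unlike \cite{ALOVV21,CCCYZ25}, we do not bound the mixing time from an arbitrary state, since a sampler may choose its own start.

The application to network reliability in \cite{CGZZ23} is derived in the same way as there.

\begin{corollary}\label{cor:rel}
  Let $G=(V,E)$ be a connected graph with $m\ge2$ edges, where each edge $e$ fails independently with probability $p_e\in(0,1)$.
  Conditioned on the graph staying connected, the set of failed edges can be sampled within total variation distance $\eps$ in time $O\big(\log(m/\eps)\log^2 m\cdot\sum_{e\in E}\frac{1}{1-p_e}\big)$.
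\end{corollary}

\begin{proof}
  The target is $\mu$ for the co-graphic matroid with $\lambda_e=p_e/(1-p_e)$, so $N=\sum_e 1/(1-p_e)$.
  An edge $e$ can join an independent set $S$ exactly when its endpoints are connected in $(V,E\setminus(S\cup\{e\}))$.
  The dynamic connectivity structure of \cite{WN13} handles edge updates and such queries in amortized time $O(\log^2m)$.
  Now apply Theorem~\ref{thm:main} and Remark~\ref{rem:model}.
\end{proof}

Our argument also gives the second theorem of \cite{CGZZ23}.
Let $\rk$ be the rank function of $\cM$.
For $0<q\le1$, the random cluster model is $\pi_q(A)\propto q^{-\rk(A)}\prod_{i\in A}\lambda_i$ for $A\subseteq[n]$, and $\pi_0$ is its limit as $q\to0$.

\begin{theorem}\label{thm:RC}
  Suppose that $\cM$ has a rank oracle with cost $t_{\cO_r}$ per query.
  Given $q\in[0,1]$, $\bl\in\mathbb{R}^n_{>0}$, and $\eps\in(0,1)$, one can generate a random set $A$ with $\DTV(A,\pi_q)\le\eps$ in time $O\big((1+\lambda_{\min}^{-1})\,n\log(n/\eps)(\log n+t_{\cO_r})\big)$.
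\end{theorem}

The changes needed for this extension are in Section~\ref{sec:RC}.

\section{Preliminaries}

We write $S+j$ for $S\cup\{j\}$ and $S-j$ for $S\setminus\{j\}$, whether or not $j\in S$. Logarithms are natural.

\subsection{Matroid}

The family $\cI$ contains $\varnothing$, is closed under taking subsets, and has the augmentation property: whenever $S,T\in\cI$ and $|S|<|T|$, some $j\in T\setminus S$ has $S+j\in\cI$.

Fix $R\in\cI$.
Call $i\notin R$ \emph{addable} if $R+i\in\cI$.
Call two addable elements $i,j$ \emph{parallel} if $i=j$ or $R+i+j\notin\cI$.
This is an equivalence relation.
Indeed, if $i,j,k$ are distinct addable elements and $R+i+k\in\cI$, then augmenting $R+j$ from $R+i+k$ shows that $j$ is not parallel to both $i$ and $k$.
We call the equivalence classes the \emph{parallel classes at $R$}.

\subsection{A convex function}

For $a,b>0$ let
\[
  \Psi(a,b):=b\log\frac ba-b+a.
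\]
Set $\Psi(a,0):=a$ for $a\ge0$, and $\Psi(0,b):=\infty$ for $b>0$.
Then $\Psi(a,a)=0$, and for all $a,b\ge 0$,
\begin{align}\label{eq:sup}
  \Psi(a,b)=\sup_{u<1}\,\{ua+b\log(1-u)\}\ \ge\ 0.
\end{align}
When $a,b>0$, the supremum is attained at $u=1-b/a$.

\begin{fact}\label{fact:psi}
  Let $a,b,a_k,b_k\ge0$ and $w_k>0$, where $k$ ranges over a finite non-empty set.
  \begin{enumerate}
    \item[(a)] $\Psi\big(\sum_k w_ka_k,\sum_k w_kb_k\big)\le\sum_k w_k\Psi(a_k,b_k)$.
    \item[(b)] If $\bar b=\sum_k w_kb_k/\sum_k w_k$, then $\sum_k w_k\Psi(\bar b,b_k)\le\sum_k w_k\Psi(a,b_k)$.
    \item[(c)] $|a-b|\le\Psi(a,b)/s+sb$ for every $0<s\le1/2$.
  \end{enumerate}
\end{fact}

\begin{proof}
  Part (a) holds because \eqref{eq:sup} is a supremum of linear functions of $(a,b)$.
  In (b), the left side is zero if $\bar b=0$, and the right side is infinite if $a=0<\bar b$.
  Otherwise the right side minus the left side equals $\Psi(a,\bar b)\sum_kw_k\ge0$.
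  For (c), take $u=\pm s$ in \eqref{eq:sup} and use $\log(1-u)\ge-u-u^2$ for $|u|\le 1/2$.
  This gives $s|a-b|-s^2b\le\Psi(a,b)$.
\end{proof}

\subsection{Add-delete walk}

For $S\in\cI$, let $S\oplus j$ be $S+j$ if this set is independent, and $S$ otherwise.

\begin{definition}
  The \emph{add-delete walk} $P$ on $\cI$ has $2n$ moves.
  For each $j\in[n]$, it applies $S\mapsto S-j$ with probability $1/N$, and $S\mapsto S\oplus j$ with probability $\lambda_j/N$.
  Thus, for $f:\cI\to\mathbb{R}$,
  \[
    N\cdot Pf(S)=\sum_{j}f(S-j)+\sum_{j}\lambda_jf(S\oplus j).
  \]
\end{definition}

The walk is reversible with respect to $\mu$, because for $i\in S\in\cI$,
\begin{align}\label{eq:balance}
  \mu(S-i)\,P(S-i,S)=\mu(S)\,P(S,S-i)=\mu(S)/N.
\end{align}
It is irreducible, and $P(\varnothing,\varnothing)>0$, so it converges to $\mu$.
The \emph{density} of a random independent set $X$ is the function $f(S):=\Pr[X=S]/\mu(S)$.
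By reversibility, one step of the walk turns the density $f$ into $Pf$.

\section{The algorithm}\label{sec:algo}

The sampler for Theorem~\ref{thm:main} is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
  \caption{add-delete walk from a greedy start}\label{alg:main}
  relabel the elements so that $\lambda_1\ge\dots\ge\lambda_n$\;
  set $B\gets\varnothing$, and for $j=1,\dots,n$ set $B\gets B\oplus j$\;
  form $S_0$ by keeping each $j\in B$ independently with probability $\lambda_j/(1+\lambda_j)$\;
  run $P$ from $S_0$ for $T:=\lceil 2N\log(2n^2/\eps)\rceil$ steps, and return the last state $S_T$\;
\end{algorithm}

We measure how far a function $f:\cI\to\mathbb{R}_{\ge0}$ is from being constant by the potential
\[
  \Phi(f):=\sum_{S\in\cI}\mu(S)\sum_{i\in S}\Psi\big(f(S-i),f(S)\big).
\]
Section~\ref{sec:contract} shows that $\Phi$ contracts at every step and controls the distance to $\mu$.
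Section~\ref{sec:start} bounds its initial value and finishes the proof.

\subsection{Contraction of the potential}\label{sec:contract}

\begin{lemma}\label{lem:contract}
  For every $f:\cI\to\mathbb{R}_{\ge0}$, we have $\Phi(Pf)\le(1-1/N)\,\Phi(f)$.
\end{lemma}

\begin{proof}
  We may assume $\Phi(f)<\infty$.
  Let $g_i(S):=\Psi(f(S-i),f(S))$.
  Then $g_i$ is finite, it vanishes on sets not containing $i$, and $\Phi(f)=\sum_i\E[g_i]$.

  Fix $R\in\cI$ and a parallel class $C$ at $R$, and put
  \[
    \lambda_C:=\sum_{j\in C}\lambda_j,\qquad \bar f:=\frac1{\lambda_C}\sum_{j\in C}\lambda_jf(R+j).
  \]
  Let $i\in C$ and $S=R+i$. We compare the effect of each move on $R$ and on $S$.
  \begin{itemize}
    \item For every $j$, we have $R-j=(S-j)-i$.
    \item For $j\notin C$, we have $R\oplus j=(S\oplus j)-i$. If $j$ is not addable to $R$, neither set changes. Otherwise $j$ lies in another class and is added to both.
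    \item For $j\in C$, we have $R\oplus j=R+j$ and $S\oplus j=S$.
  \end{itemize}
  Therefore
  \begin{alignat*}{3}
    N\cdot Pf(R)&=\sum_jf((S-j)-i)&&+\sum_{j\notin C}\lambda_jf((S\oplus j)-i)&&+\lambda_C\,\bar f,\\
    N\cdot Pf(S)&=\sum_jf(S-j)&&+\sum_{j\notin C}\lambda_jf(S\oplus j)&&+\lambda_C\,f(S).
  \end{alignat*}
  Pair each term with the one below it. Fact~\ref{fact:psi}(a) gives
  \begin{align}
    N\cdot\Psi\big(Pf(R),Pf(S)\big)
    &\le\sum_jg_i(S-j)+\sum_{j\notin C}\lambda_jg_i(S\oplus j)+\lambda_C\Psi\big(\bar f,f(S)\big)\notag\\
    &=N\cdot Pg_i(S)+\lambda_C\Big[\Psi\big(\bar f,f(R+i)\big)-\Psi\big(f(R),f(R+i)\big)\Big],\label{eq:local}
  \end{align}
  where the equality holds because the additions of $j\in C$ contribute $\lambda_Cg_i(S)$ to $N\cdot Pg_i(S)$.

  Multiply \eqref{eq:local} by $\mu(R+i)=\mu(R)\lambda_i$ and sum over $i\in C$.
  By Fact~\ref{fact:psi}(b), the bracketed terms have total at most zero.
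  Now sum over all $R$ and $C$.
  Each pair $(S,i)$ with $i\in S\in\cI$ occurs once.
  Writing $\chi_i(S):=\mathbf{1}[i\in S]$, we get
  \[
    \Phi(Pf)\le\sum_i\E[\chi_i\cdot Pg_i]=\sum_i\E[g_i\cdot P\chi_i]=\Big(1-\frac1N\Big)\sum_i\E[g_i].
  \]
  The first equality is reversibility.
  The second holds because $g_i$ is supported on sets containing $i$, and from such a set the walk loses $i$ with probability exactly $1/N$.
\end{proof}

A distribution with small potential changes little in one step. Adding up all future changes bounds its distance from the limit.

\begin{lemma}\label{lem:tv}
  Let $(S_t)_{t\ge0}$ be the add-delete walk, where $S_0$ has density $f_0$. For every integer $T\ge0$,
  \[
    \DTV(S_T,\mu)\le\big(4\Phi(f_0)+n\big)\,e^{-T/(2N)}.
  \]
\end{lemma}

\begin{proof}
  Let $f_t:=P^tf_0$ and $\rho:=1-\frac1{2N}$.
  Lemma~\ref{lem:contract} gives $\Phi(f_t)\le\rho^{2t}\Phi(f_0)$.
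  We use the triangle inequality and \eqref{eq:balance}, and then Fact~\ref{fact:psi}(c) with $s=\rho^t/2$:
  \begin{align*}
    \frac12\,\E|f_{t+1}-f_t|
    &\le\frac1N\sum_{S}\mu(S)\sum_{i\in S}|f_t(S-i)-f_t(S)|\\
    &\le\frac1N\Big(\frac{\Phi(f_t)}s+s\sum_S\mu(S)f_t(S)\,|S|\Big)
    \le\frac{\rho^t}{2N}\big(4\Phi(f_0)+n\big).
  \end{align*}
  Since $f_t\to1$, the distance $\DTV(S_T,\mu)=\frac12\E|f_T-1|$ is at most the sum of these bounds over $t\ge T$.
  That sum is $(4\Phi(f_0)+n)\rho^T$.
\end{proof}

\subsection{A greedy start}\label{sec:start}

The start $S_0=\varnothing$ has potential at most $\sum_i\lambda_i$, which already suffices for polynomially bounded fields.
The first three lines of Algorithm~\ref{alg:main} serve only to keep $\lambda_{\max}$ out of the logarithm.

\begin{lemma}\label{lem:start}
  The density $f_0$ of the set $S_0$ in Algorithm~\ref{alg:main} satisfies $\Phi(f_0)\le n^2/4$.
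\end{lemma}

\begin{proof}
  The function $f_0$ is constant on the subsets of $B$ and zero elsewhere.
  So a pair of independent sets $R$ and $R+i$ contributes to $\Phi(f_0)$ only if $R\subseteq B$ and $i\notin B$.
  In that case it contributes $\mu(R+i)\Psi(f_0(R),0)=\lambda_i\Pr[S_0=R]$.

  If $i\notin B$, then $\{j\in B:j<i\}+i$ is dependent.
  Hence $S_0+i$ can be independent only if $S_0$ misses some $j\in B$ with $j<i$, and every such $j$ has $\lambda_j\ge\lambda_i$.
  By a union bound,
  \[
    \Phi(f_0)=\sum_{i\notin B}\lambda_i\Pr[S_0+i\in\cI]
    \le\sum_{i\notin B}\ \sum_{j\in B,\,j<i}\frac{\lambda_i}{1+\lambda_j}
    \le(n-|B|)\,|B|\le\frac{n^2}4.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:tv} and~\ref{lem:start}, $\DTV(S_T,\mu)\le2n^2e^{-T/(2N)}\le\eps$.
  Producing $S_0$ takes $O(n\log n)$ time and $n$ queries.
  The probabilities of the $2n$ moves do not depend on the state, so we compute their prefix sums once and draw each move by binary search.
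  Each of the $T=O(N\log(n/\eps))$ steps then takes $O(\log n)$ time and at most one query.
\end{proof}

\section{Extension to random cluster models}\label{sec:RC}

We now prove Theorem~\ref{thm:RC}.
The dual matroid has rank function $\rk^\star(S)=|S|+\rk([n]\setminus S)-\rk([n])$.
So if $A\sim\pi_q$, its complement $S$ has probability proportional to $q^{|S|-\rk^\star(S)}\prod_{i\in S}\lambda_i^{-1}$, where $0^0=1$.
After passing to the dual and inverting the fields, it suffices to sample from
\[
  \mu(S)\propto q^{|S|-\rk(S)}\prod_{i\in S}\lambda_i,\qquad S\subseteq[n],
\]
in time $O((1+\lambda_{\max})n\log(n/\eps)(\log n+t_{\cO_r}))$.
The case $q=0$ is Theorem~\ref{thm:main}.
If $\lambda_{\max}>2^n$, there is enough time to list all subsets with their weights.
We therefore assume $q>0$ and $\lambda_{\max}\le2^n$.

Let $\cl(S):=\{j:\rk(S+j)=\rk(S)\}$.
Let $S\oplus j$ be $S$ if $j\in\cl(S)$, and $S+j$ otherwise.
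Define a walk on all subsets of $[n]$ by
\[
  N\cdot Pf(S)=\sum_jf(S-j)+(1-q)\sum_j\lambda_jf(S\oplus j)+q\sum_j\lambda_jf(S+j).
\]
Put $w_i(R):=q\lambda_i$ if $i\in\cl(R)$, and $w_i(R):=\lambda_i$ otherwise.
For $i\notin R$ we have $N\cdot P(R,R+i)=w_i(R)=\mu(R+i)/\mu(R)$.
So \eqref{eq:balance} holds and the walk converges to $\mu$.
Define $\Phi$ and $g_i$ as before, now on all subsets.

To check Lemma~\ref{lem:contract}, let $i\notin R$ and $S=R+i$.
An unconditional addition of $j$ produces the term $\Psi(f(R+j),f(S+j))$.
This equals $g_i(S+j)$ if $j\ne i$ and zero if $j=i$, so it is at most $g_i(S+j)$.
For the moves $\oplus j$, let $C:=\cl(S)\setminus\cl(R)$.
Again $R\oplus j=(S\oplus j)-i$ for $j\notin C$, while $R\oplus j=R+j$ and $S\oplus j=S$ for $j\in C$.
\begin{itemize}
  \item If $i\in\cl(R)$, then $C=\varnothing$, and the bound \eqref{eq:local} holds without the bracketed term.
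  \item If $i\notin\cl(R)$, then $C$ is the parallel class of $i$ at a fixed maximal independent subset of $R$, and the bound \eqref{eq:local} holds with the bracket multiplied by $1-q$.
  Since $\mu(R+j)=\mu(R)\lambda_j$ for all $j\in C$, the weighted sum of the brackets over $C$ is again at most zero.
\end{itemize}
A present element is still lost with probability $1/N$.
So Lemma~\ref{lem:contract} holds for this walk, and Lemma~\ref{lem:tv} follows with the same proof.

To build $S_0$, begin with $R=\varnothing$, and for $i=1,\dots,n$ add $i$ to $R$ with probability $w_i(R)/(1+w_i(R))$.
Since $\prod_{i\in S}w_i(S\cap[i-1])\propto\mu(S)$, the resulting density satisfies
\[
  f_0(S)\propto\prod_{i=1}^n\big(1+w_i(S\cap[i-1])\big)^{-1}.
\]
Each $w_i$ is non-increasing under inclusion, so $1\le f_0(S)/f_0(S-j)\le(1+\lambda_{\max})^n$ for all $S$ and $j$.
As $\Psi(a,b)\le b\log(b/a)$ for $0<a\le b$, we get $\Phi(f_0)\le n^2\log(1+\lambda_{\max})=O(n^3)$.
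By Lemma~\ref{lem:tv}, $O(N\log(n/\eps))$ steps suffice.
Building $S_0$ takes $O(n)$ rank queries, and each step costs $O(\log n+t_{\cO_r})$.
This proves Theorem~\ref{thm:RC}.

\end{document}
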